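\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}(\R^n)}
\newcommand{\Sd}{\mathcal{S}'(\R^n)}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\s}{{s(\cdot)}}
\newcommand{\Lp}{L_{\p}}
\newcommand{\Bs}{B^{\s}_{\p,\q}(\R^n)}
\newcommand{\Fs}{F^{\s}_{\p,\q}(\R^n)}
\newcommand{\Clog}{C^{\log}_{loc}(\R^n)}
\newcommand{\Pall}{\mathcal{P}(\R^n)}
\newcommand{\Plog}{\mathcal{P}^{\log}(\R^n)}
\newcommand{\nm}[2]{\|#1\,|\,#2\|}
\newcommand{\Nm}[2]{\Big\|#1\,\Big|\,#2\Big\|}
\DeclareMathOperator{\supp}{supp}

\title{Spaces of variable smoothness and integrability:\\ A short proof of the characterization by ball means of differences}
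\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempka and Vyb\'\i ral characterized the Besov spaces $\Bs$ and the Triebel-Lizorkin spaces $\Fs$ by ball means of differences. We give a short proof of their theorem which treats both scales, and both small and large balls, in one argument. It uses no Peetre maximal functions, local means or vector-valued maximal inequalities. The convolution inequality which it needs is proved here from the scalar maximal theorem on $\Lp(\R^n)$.

As a by-product, the $\log$-H\"older constants disappear from the lower bound on the smoothness. Moreover, $\q$ may be unbounded and needs no decay condition at infinity.
\end{abstract}

\section{Introduction}

Lebesgue spaces with a variable exponent go back to Orlicz \cite{Or}, and their modern theory starts with Kov\'a\v{c}ik and R\'akosn\'\i k \cite{KR}; see the monograph \cite{DHHR}. Triebel-Lizorkin spaces in which all three indices vary were defined by Diening, H\"ast\"o and Roudenko \cite{DHR}, and the corresponding Besov spaces by Almeida and H\"ast\"o \cite{AH}. The vector-valued maximal inequality fails for variable $\q$, and both papers replace it by a convolution inequality.

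These spaces are defined through the Fourier transform. Kempka and Vyb\'\i ral \cite[Theorem 15]{KV} proved that they can also be described by ball means of differences, as is classical for constant exponents \cite[Section 2.5]{Tr}. Their proof starts from a characterization by Peetre maximal functions. It adds the convolution inequalities of \cite{DHR} and \cite{AH}, a representation theorem from \cite{AH} and a H\"older inequality in mixed spaces. This controls the balls of radius at most one. For larger balls the argument is repeated with constant $q$ and the vector-valued maximal inequality, and an embedding leads back to variable $\q$.

Drihem \cite{Dr16} later treated variable Besov-type spaces, again by way of maximal function characterizations. There are also axiomatic approaches to differences. That of Hedberg and Netrusov \cite{HN}, from which we take the idea of handling both scales through one sequence space and its shifts, presupposes a vector-valued maximal inequality. That of \cite{LSUYY} does not include variable $\q$, as noted in \cite{AC}.

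Our aim is a direct proof of the theorem of Kempka and Vyb\'\i ral. It has two ingredients, and both are proved in full. The first is a convolution inequality for the two mixed spaces, obtained by writing a sequence as $g_k\le a_k^{1/\q}G_k$. It admits $l$ scales larger than one at a cost polynomial in $l$, so that large balls need no separate treatment. The second is a weighted Nikol'skij inequality. It bounds the mean of a band-limited function at a coarser scale by its $L_r$-mean, and it replaces the Peetre maximal function in both directions of the theorem.

Section \ref{sec:not} contains the definitions and the three basic facts about variable exponents which we quote. The convolution inequality is the subject of Section \ref{sec:conv}. In Section \ref{sec:diff} we state and prove the characterization by differences.

\section{Notation}\label{sec:not}

We write $g^-$ and $g^+$ for the essential infimum and supremum of a function $g$ on $\R^n$, and $k_+=\max(k,0)$ for $k\in\Z$. The constants in $\lesssim$ and $\approx$ depend only on the fixed parameters. They never depend on the functions being estimated, on points, or on the indices $j,k,l$.

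Let $\Pall$ be the set of measurable $p:\R^n\to(0,\infty]$ with $p^->0$. The space $\Lp=\Lp(\R^n)$ has the quasi-norm
\[
\nm{f}{\Lp}=\inf\Big\{\mu>0:\int_{\R^n}|f(x)/\mu|^{p(x)}dx\le1\Big\},
\]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. For $p,q\in\Pall$ we put, with $1/\infty=0$,
\begin{equation}\label{eq:Lambda}
\Lambda(f)=\inf\big\{\lambda>0:\nm{\lambda^{-1/\q}f}{\Lp}\le1\big\}.
\end{equation}
The mixed spaces of sequences $(g_k)_{k\in\Z}$ of measurable functions are given by
\begin{align*}
\nm{g_k}{\ell_\q(\Lp)}&=\inf\Big\{\mu>0:\sum_k\Lambda(g_k/\mu)\le1\Big\},\\
\nm{g_k}{\Lp(\ell_\q)}&=\big\|\,\nm{g_k(x)}{\ell_{q(x)}}\,\big|\,\Lp\big\|.
\end{align*}
A sequence indexed by a subset of $\Z$ is extended by zero. Throughout, $X$ stands for $\ell_\q(\Lp)$ (the \emph{$B$-case}) or for $\Lp(\ell_\q)$ (the \emph{$F$-case}).

A real function $g$ belongs to $\Clog$ if there is a constant $c_{\log}(g)$ with
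\[
|g(x)-g(y)|\le\frac{c_{\log}(g)}{\log(e+1/|x-y|)},\qquad x\ne y.
\]
Such a function is bounded. We write $p\in\Plog$ if $p\in\Pall$, $1/p\in\Clog$, and $|1/p(x)-b|\lesssim1/\log(e+|x|)$ for some $b\in\R$.

We quote the following facts.
\begin{itemize}
\item[(A)] If $p\in\Plog$ and $p^->1$, the Hardy-Littlewood maximal operator $\HL$ is bounded on $\Lp$ \cite[Theorem 4.3.8]{DHHR}.
\item[(B)] If $p^-\ge1$ and $1/p+1/p'=1$, then for measurable $g\ge0$ the norm $\nm{g}{\Lp}$ is equivalent to the supremum of $\int gH$ over all $H\ge0$ with $\nm{H}{L_{p'(\cdot)}}\le1$ \cite[Corollary 3.2.14]{DHHR}.
\item[(C)] For all $p,q\in\Pall$, $\nm{\cdot}{X}$ is a quasi-norm, and a sequence whose only non-zero entry is $g$ has quasi-norm $\nm{g}{\Lp}$. This is immediate in the $F$-case; for the $B$-case see \cite[Theorem 3.8 and Example 3.4]{AH}.
\end{itemize}
By definition, $\nm{g_k}{X}$ is monotone in $|g_k|$ and invariant under shifts of the index. There is also a $\rho>0$ such that
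\begin{equation}\label{eq:sum}
\Nm{\Big(\sum_{l=0}^\infty|h_{k,l}|\Big)_k}{X}^\rho\lesssim\sum_{l=0}^\infty\nm{(h_{k,l})_k}{X}^\rho .
\end{equation}
For finite sums this is the Aoki-Rolewicz theorem \cite[Chapter 1]{KPR}, valid for every quasi-norm. It extends to series by monotone convergence. In the $B$-case one uses that $0\le h_i\uparrow h$ implies $\Lambda(h_i)\uparrow\Lambda(h)$: every $\lambda>\sup_i\Lambda(h_i)$ is admissible in \eqref{eq:Lambda} for all $h_i$, hence for $h$. By (C), inequality \eqref{eq:sum} holds in $\Lp$ as well.

\subsection{Spaces $\Bs$ and $\Fs$}

From now on we always assume that
\begin{equation}\label{eq:standing}
p\in\Plog,\quad q\in\Pall,\quad 1/q,\,s\in\Clog,\quad\text{and $p^+<\infty$ in the $F$-case.}
\end{equation}
We use $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, so that $(\psi\hat f)^\vee=\psi^\vee*f$. Fix any $\varphi_0\in\Sw$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{-j+1}\cdot)$ for $j\ge1$. For $f\in\Sd$ we write $f_j=(\varphi_j\hat f)^\vee$. Then $f=\sum_{j\ge0}f_j$ in $\Sd$.

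\begin{dfn}
The space $A$ consists of all $f\in\Sd$ for which
\[
\nm{f}{A}=\nm{(2^{j\s}f_j)_{j\ge0}}{X}
\]
is finite. It is denoted by $\Bs$ in the $B$-case and by $\Fs$ in the $F$-case.
\end{dfn}

\section{Convolution inequality}\label{sec:conv}

For $k\in\Z$ and parameters $m,r>0$ let
\[
\eta_{k,m}(x)=2^{kn}(1+2^k|x|)^{-m},\qquad T_kg=(\eta_{k,m}*|g|^r)^{1/r}.
\]
If $m>n$, a splitting into dyadic annuli gives $\eta_{k,m}*|g|\lesssim\HL g$.

\begin{thm}\label{thm:conv}
Assume \eqref{eq:standing}. Let $m>n+c_{\log}(1/q)$, $0<r\le1$ and $r<p^-$. In the $F$-case let also $r\le q^-$. Then there is a $\gamma\ge0$ such that
\[
\nm{(T_kg_k)_{k\ge-l}}{X}\lesssim(l+1)^\gamma\,\nm{(g_k)_{k\ge-l}}{X}
\]
for all $l\in\N_0$ and all sequences $(g_k)_{k\ge-l}$ of measurable functions.
\end{thm}

\begin{rem}
For $l=0$ the $B$-case is \cite[Lemma 4.7]{AH}, with the condition on $m$ from \cite[Lemma 10]{KV}. The device of adding $2^{-k}$ in Step 1 below comes from \cite{AH}. The $F$-case with $l=0$ is \cite[Theorem 3.2]{DHR} if $q\in\Plog$ and $r<q^-\le q^+<\infty$; there $m>n$ is enough. Our Step 3 is a pointwise form of the interpolation between $q=1$ and $q=\infty$ familiar from Stein's inequality for conditional expectations \cite{St}. We have not found this argument in the literature on variable $\q$.
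\end{rem}

\subsection{Proof of the convolution inequality}

The regularity of $1/q$ and $s$ is used only through the following standard estimate, cf.\ \cite[Lemma 6.1]{DHR}.

\begin{lem}\label{lem:log}
If $g\in\Clog$ and $c=c_{\log}(g)$, then
\[
2^{k_+|g(x)-g(y)|}\le e^c(1+2^k|x-y|)^c,\qquad k\in\Z,\quad x,y\in\R^n.
\]
\end{lem}
\begin{proof}
We may suppose that $k>0$ and $t=|x-y|>0$. Raise $2^k\le(e+1/t)(1+2^kt)$ to the power $|g(x)-g(y)|\le c/\log(e+1/t)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Replacing $g_k,p,q$ by $|g_k|^r,p/r,q/r$ raises the quasi-norms to the power $r$. So we may assume that $r=1$, $g_k\ge0$ and, by homogeneity, $\nm{g_k}{X}<1$.

\emph{Step 1. Factorization.} We define $a_k=\lambda_k+2^{-k_+}$ and $G_k$ for $k\ge -l$ as follows.
\begin{itemize}
\item In the $B$-case, $\lambda_k=\Lambda(g_k)$ and $G_k=a_k^{-1/\q}g_k$. Here $a_k$ does not depend on $x$.
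\item In the $F$-case, $G_k(x)=G(x)=\nm{(g_i(x))_i}{\ell_{q(x)}}$ does not depend on $k$. We put $\lambda_k=(g_k/G)^{\q}$ where $q<\infty$ and $0<G<\infty$, and $\lambda_k=0$ elsewhere.
\end{itemize}
In both cases $\sum_k\lambda_k\le1$, and
\[
g_k\le a_k^{1/\q}G_k\ \text{ a.e.},\qquad\nm{G_k}{\Lp}\le1,\qquad2^{-k_+}\le a_k\le2,\qquad\sum_{k\ge-l}a_k\le l+3.
\]
The bounds on $a_k$ and Lemma \ref{lem:log} give
\[
a_k(y)^{1/q(y)-1/q(x)}\le2^{(k_++1)|1/q(x)-1/q(y)|}\lesssim(1+2^k|x-y|)^{c_{\log}(1/q)}.
\]
With $\eta_k=\eta_{k,m-c_{\log}(1/q)}$, whose decay exponent still exceeds $n$, we obtain
\begin{equation}\label{eq:freeze}
T_kg_k(x)\lesssim\int_{\R^n}\eta_k(x-y)\,a_k(y)^{1/q(x)}\,G_k(y)\,dy.
\end{equation}

\emph{Step 2. The $B$-case.} As $a_k$ is a number, \eqref{eq:freeze} yields $T_kg_k\lesssim a_k^{1/\q}\HL G_k$. By (A), this implies $\Lambda(T_kg_k/\mu)\le a_k/(l+3)$ for $\mu=C(l+3)^{1/q^-}$ with a large constant $C$. Summing over $k$ shows that $\nm{T_kg_k}{X}\le\mu$.

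\emph{Step 3. The $F$-case.} Fix $x$ and let $\tau=1/q(x)\in[0,1]$. H\"older's inequality in \eqref{eq:freeze} gives
\[
T_kg_k(x)\lesssim\big(\HL G(x)\big)^{1-\tau}\big(\eta_k*(a_kG)(x)\big)^{\tau}.
\]
Hence, with $S=\sum_{k\ge-l}\eta_k*(a_kG)$,
\[
\nm{T_kg_k(x)}{\ell_{q(x)}}\lesssim\big(\HL G(x)\big)^{1-\tau}S(x)^\tau\le\HL G(x)+S(x).
\]
We have $\nm{\HL G}{\Lp}\lesssim1$ by (A). Since $p^+<\infty$, (A) also applies to $p'$. For $H\ge0$ with $\nm{H}{L_{p'(\cdot)}}\le1$ we therefore get, using (B),
\[
\int SH=\sum_{k\ge-l}\int a_kG\,(\eta_k*H)\lesssim(l+3)\int G\,\HL H\lesssim l+3.
\]
By (B) again, $\nm{S}{\Lp}\lesssim l+3$.
\end{proof}

\section{Ball means of differences}\label{sec:diff}

For constant exponents, the characterization by differences holds if $s>\sigma_p$ in the $B$-case and $s>\sigma_{p,q}$ in the $F$-case \cite[Section 2.5]{Tr}, where
\[
\sigma_p=n\Big(\frac1{\min(1,p)}-1\Big),\qquad\sigma_{p,q}=n\Big(\frac1{\min(1,p,q)}-1\Big).
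\]
We show that the same conditions on $s^-$, $p^-$ and $q^-$ suffice for variable exponents. The result is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The one further lemma which the proof needs is in Section \ref{sec:lemma}.

\subsection{Notation}

For $M\in\N$, $h\in\R^n$, $t>0$ and a locally integrable $f$ let
\[
\Delta_h^Mf(x)=\sum_{\nu=0}^M(-1)^{M-\nu}\binom M\nu f(x+\nu h),\qquad d_t^Mf(x)=t^{-n}\int_{|h|\le t}|\Delta_h^Mf(x)|\,dh.
\]
The quasi-norms considered in \cite{KV} are
\[
\nm{f}{A}^{**}=\nm{f}{\Lp}+\nm{(D_k)_{k\in\Z}}{X},\qquad\text{where }D_k=2^{k\s}d^M_{2^{-k}}f,
\]
and, in the $F$-case,
\[
\nm{f}{A}^*=\nm{f}{\Lp}+\Nm{\Big(\int_0^\infty\big(t^{-s(x)}d_t^Mf(x)\big)^{q(x)}\frac{dt}t\Big)^{1/q(x)}}{\Lp},
\]
with a supremum where $q(x)=\infty$. As usual, $f\in\Lp\cap\Sd$ means that $f$ is a tempered distribution which is given on $C_0^\infty(\R^n)$ by a locally integrable function from $\Lp$.

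We shall also use the kernels $\Phi_j=(\varphi_0(2^{-j-2}\cdot))^\vee=2^{jn}\Phi_0(2^j\cdot)$, $j\in\N_0$. They satisfy $\Phi_j*u=u$ whenever $\supp\hat u\subset\{|\xi|\le3\cdot2^j\}$. By dilation and the mean value theorem, for every fixed $N>0$,
\begin{equation}\label{eq:kernels}
|\varphi_j^\vee|+|\Phi_j|\lesssim\eta_{j,N},\qquad|\Delta_h^M\Phi_j|\lesssim(2^j|h|)^M\eta_{j,N}\quad\text{if }|h|\le2^{-j}.
\end{equation}

\subsection{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p\in\Plog$, $q\in\Pall$ and $1/q,\,s\in\Clog$. Let $M\in\N$ with $M>s^+$.

(i) If $p^+<\infty$ and $s^->\sigma_{p^-,q^-}$, then
\[
\Fs=\{f\in\Lp\cap\Sd:\nm{f}{\Fs}^{**}<\infty\},
\]
and $\nm{\cdot}{\Fs}^{**}$ is an equivalent quasi-norm on this space. Both assertions remain true with $\nm{\cdot}{\Fs}^*$.

(ii) If $s^->\sigma_{p^-}$, then
\[
\Bs=\{f\in\Lp\cap\Sd:\nm{f}{\Bs}^{**}<\infty\},
\]
and $\nm{\cdot}{\Bs}^{**}$ is an equivalent quasi-norm on this space.
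\end{thm}

\begin{rem}
This contains \cite[Theorem 15]{KV}. That theorem assumes in addition that $q\in\Plog$, that $q^+<\infty$ in (i), and that
\[
s^->\sigma_{p^-,q^-}\Big[1+\frac{c_{\log}(s)}n\min(p^-,q^-)\Big],\qquad s^->\sigma_{p^-}\Big[1+\frac{c_{\log}(1/q)}n+\frac{c_{\log}(s)}np^-\Big]
\]
in (i) and (ii), respectively. The brackets come from the parameter of the Peetre maximal function. (For Besov spaces, Drihem \cite{Dr12} freed this parameter from the $\log$-H\"older constants by modifying the maximal function.) In our proof these constants affect only the decay exponents $m$ and $N$, which can be taken as large as needed.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By hypothesis we can choose $0<r<\min(1,p^-)$, with $r<q^-$ in the $F$-case, such that $\sigma_r=n(1/r-1)<s^-$. We fix
\[
\delta=\min(s^--\sigma_r,\,M-s^+)>0,\qquad m>n+c_{\log}(1/q),\qquad N=m/r+c_{\log}(s).
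\]
Then Theorem \ref{thm:conv} applies. By Lemma \ref{lem:nik} below, for integers $k\le j$ with $j\ge0$,
\begin{equation}\label{eq:key}
2^{k\s}(\eta_{k,N}*|u|)\lesssim2^{-(j-k)\delta}\,T_k(2^{j\s}u)\qquad\text{if }\supp\hat u\subset\{|\xi|\le2^{j+1}\}.
\end{equation}

\emph{Part I.} Let $f\in A$. We show that $f\in\Lp\cap\Sd$ and $\nm{f}{A}^{**}\lesssim\nm{f}{A}$. Put $g_j=2^{j\s}|f_j|$ for $j\ge0$ and $g_j=0$ for $j<0$.

\emph{Step 1. The distribution $f$ is a function.} By (C) and Theorem \ref{thm:conv}, we have $\nm{T_0g_j}{\Lp}\lesssim\nm{g_j}{\Lp}\le\nm{f}{A}$. Let $U=\sum_j|f_j|$. From \eqref{eq:key} with $k=0$ we get
\[
U+\eta_{0,N}*U\lesssim\sum_{j=0}^\infty2^{-j\delta}(g_j+T_0g_j).
\]
By \eqref{eq:sum}, the right-hand side has $\Lp$ quasi-norm $\lesssim\nm{f}{A}$. In particular, $\eta_{0,N}*U$ is finite at some point, so $\int U(y)(1+|y|)^{-N}dy<\infty$. Hence $\sum_jf_j$ converges almost everywhere and in $L_1((1+|y|)^{-N}dy)$, a space which embeds into $\Sd$. Its sum therefore represents $f$, and $|f|\le U$ gives $\nm{f}{\Lp}\lesssim\nm{f}{A}$. It also follows that $d_t^Mf\le\sum_jd_t^Mf_j$ almost everywhere.

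\emph{Step 2. The differences.} Let $k\in\Z$ and $j\ge0$. If $j<k$, we use $\Delta_h^Mf_j=(\Delta_h^M\Phi_j)*f_j$, then \eqref{eq:kernels}, and then \eqref{eq:key} with both indices equal to $j$:
\[
2^{k\s}d^M_{2^{-k}}f_j\lesssim2^{-(k-j)(M-s^+)}\,2^{j\s}(\eta_{j,N}*|f_j|)\lesssim2^{-(k-j)\delta}\,T_jg_j.
\]
If $j\ge k$, we estimate the terms of $\Delta_h^Mf_j$ separately and apply \eqref{eq:key}:
\[
2^{k\s}d^M_{2^{-k}}f_j\lesssim2^{k\s}\big(|f_j|+\eta_{k,N}*|f_j|\big)\lesssim2^{-(j-k)\delta}(g_j+T_kg_j).
\]
Summation over $j$ gives
\[
D_k\lesssim\sum_{l=0}^\infty2^{-l\delta}\big(T_{k-l}g_{k-l}+g_{k+l}+T_kg_{k+l}\big),\qquad k\in\Z.
\]
Fix $l$ and regard the three terms as sequences in $k$. By shift invariance and Theorem \ref{thm:conv}, the first two have quasi-norm $\lesssim\nm{f}{A}$ in $X$. The third vanishes for $k<-l$, so its quasi-norm is $\lesssim(l+1)^\gamma\nm{f}{A}$. Now \eqref{eq:sum} yields $\nm{D_k}{X}\lesssim\nm{f}{A}$.

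\medskip
\emph{Part II.} Let $f\in\Lp\cap\Sd$. We show that $\nm{f}{A}\lesssim\nm{f}{A}^{**}$. We use the classical approximation operators of Nikol'skij \cite{Ni}, as do \cite{Tr} and \cite{KV}.

\emph{Step 1. Approximation.} For $\kappa\in\Sw$, $t>0$ and $\kappa_t=t^{-n}\kappa(\cdot/t)$ we have
\begin{equation}\label{eq:jackson}
\Big|f(x)\int\kappa+\sum_{\nu=1}^M(-1)^\nu\binom M\nu(\kappa_{\nu t}*f)(x)\Big|\le\int_{\R^n}|\kappa(-h)|\,|\Delta_{th}^Mf(x)|\,dh.
\end{equation}
Indeed, if $\kappa$ has compact support, the left-hand side equals $|\int\kappa(-h)\Delta^M_{th}f(x)\,dh|$. In general, multiply $\kappa$ by smooth cut-off functions $\chi(\cdot/R)$ with values in $[0,1]$. The products tend to $\kappa$ in $\Sw$ as $R\to\infty$, so the inequality passes to the limit.

We take $\kappa=(\varphi_0(4\cdot))^\vee$, which has integral one, and define
\[
\theta=\sum_{\nu=1}^M(-1)^{\nu+1}\binom M\nu\varphi_0(4\nu\,\cdot),\qquad P_jf=(\theta(2^{-j}\cdot)\hat f)^\vee,\qquad e_j=2^{j\s}|f-P_jf|.
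\]
For $t=2^{-j}$, the left-hand side of \eqref{eq:jackson} is $|f(x)-P_jf(x)|$. Since $\kappa$ decays rapidly,
\[
e_j\lesssim2^{j\s}\sum_{l=0}^\infty2^{-l(M+n)}\int_{|h|\le2^l}|\Delta^M_{2^{-j}h}f|\,dh\le\sum_{l=0}^\infty2^{-l\delta}D_{j-l}.
\]
By \eqref{eq:sum}, $\nm{(e_j)_{j\ge0}}{X}\lesssim\nm{D_k}{X}$.

\emph{Step 2. Return to $f_j$.} We have $\theta=1$ for $|\xi|\le1/(4M)$ and $\theta=0$ for $|\xi|\ge1/2$. Fix $L\in\N$ with $2^L\ge8M$, and put
\[
u_0=P_Lf,\qquad u_j=P_{j+L}f-P_jf\quad(j\ge1).
\]
On $\supp\varphi_j$ we have $\theta(2^{-j-L}\cdot)=1$ and, if $j\ge1$, also $\theta(2^{-j}\cdot)=0$. Hence $f_j=\varphi_j^\vee*u_j$. Moreover, $\supp\hat u_j\subset\{|\xi|\le2^{j+L}\}$. By \eqref{eq:kernels}, and by \eqref{eq:key} with $(j,j+L)$ in place of $(k,j)$,
\[
2^{j\s}|f_j|\lesssim2^{j\s}(\eta_{j,N}*|u_j|)\lesssim T_j(2^{j\s}u_j).
\]
Finally, $|u_0|\le|f|+e_L$, and $2^{j\s}|u_j|\le e_j+e_{j+L}$ for $j\ge1$. Theorem \ref{thm:conv} with $l=0$ gives
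\[
\nm{f}{A}\lesssim\nm{2^{j\s}u_j}{X}\lesssim\nm{f}{\Lp}+\nm{(e_j)_{j\ge0}}{X}\lesssim\nm{f}{A}^{**}.
\]

\emph{Part III.} It remains to compare the two difference quasi-norms in the $F$-case. If $2^{-k-1}\le t\le2^{-k}$, then $t^{-s(x)}\approx2^{ks(x)}$. As $t^nd_t^Mf(x)$ is non-decreasing in $t$, we get
\[
D_{k+1}(x)\lesssim t^{-s(x)}d_t^Mf(x)\lesssim D_k(x).
\]
Each of these intervals has measure $\log2$ with respect to $dt/t$, and $(\log2)^{1/q(x)}\approx1$. Hence $\nm{f}{A}^*\approx\nm{f}{A}^{**}$.\qed

\subsection{A lemma on band-limited functions}\label{sec:lemma}

The core of the lemma is \eqref{eq:ppn} below. This is a weighted Plancherel-P\'olya-Nikol'skij inequality with the usual proof by absorption, cf.\ \cite[Chapter 1]{ST}. For $k=j$ it is essentially the $r$-trick of \cite{DHR}. Its use with two different scales is in the spirit of Marschall's inequality \cite{Ma}.

\begin{lem}\label{lem:nik}
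Let $s\in\Clog$, $0<r\le1$, $m>n$ and $N=m/r+c_{\log}(s)$. Let $j\in\N_0$ and $k\in\Z$ with $k\le j$. If $u\in\Sd$ and $\supp\hat u\subset\{|\xi|\le2^{j+1}\}$, then
\[
2^{ks(x)}(\eta_{k,N}*|u|)(x)\lesssim2^{-(j-k)(s^--\sigma_r)}\,T_k(2^{j\s}u)(x),\qquad x\in\R^n.
\]
\end{lem}

\begin{proof}
Suppose first that $u$ is bounded, and assume only that $\supp\hat u\subset\{|\xi|\le3\cdot2^j\}$. Fix $x$, and let $v(y)=(1+2^k|x-y|)^{-N}$ and $I=\int v|u|<\infty$. Since $k\le j$, we have $v(y)\le v(z)(1+2^j|y-z|)^N$. So $u=\Phi_j*u$ and \eqref{eq:kernels} give $v(y)|u(y)|\lesssim2^{jn}I$ for all $y$, and therefore
\[
I\lesssim(2^{jn}I)^{1-r}\int(v|u|)^r.
\]
Solving for $I$ and multiplying by $2^{kn}$, we obtain
\begin{equation}\label{eq:ppn}
(\eta_{k,N}*|u|)(x)\lesssim2^{(j-k)\sigma_r}\big(\eta_{k,Nr}*|u|^r\big)(x)^{1/r}.
\end{equation}
A general $u$ as in the lemma is a smooth function of polynomial growth. Take $\omega\in\Sw$ with $\omega(0)=1$ and $\supp\hat\omega\subset\{|\xi|\le1\}$. Then \eqref{eq:ppn} applies to $\omega(\varepsilon\cdot)u$ for $0<\varepsilon\le1$. Letting $\varepsilon\to0$, with Fatou's lemma on the left and the boundedness of $\omega$ on the right, we get \eqref{eq:ppn} for $u$.

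It remains to insert the weight. We write
\[
ks(x)-js(y)=(k-k_+)s(x)+(k_+-j)s(y)+k_+\big(s(x)-s(y)\big).
\]
Since $k\le k_+\le j$, the first two terms add up to at most $-(j-k)s^-$. By Lemma \ref{lem:log},
\[
2^{ks(x)}\lesssim2^{-(j-k)s^-}\,2^{js(y)}(1+2^k|x-y|)^{c_{\log}(s)}.
\]
Multiply \eqref{eq:ppn} by $2^{ks(x)}$ and use this bound under the integral on the right. As $Nr-c_{\log}(s)r=m$, the lemma follows.
\end{proof}

\end{document}
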